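\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\de{\mathrm{d}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\env{\mathrm{sc}}

\title[Riesz fractional gradient functionals on $BV^s$]{Riesz fractional gradient functionals on $BV^s$: Nonlocal-to-local limits and separate convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\Gamma$-limit as $s\to1$ of one-homogeneous functionals depending on a function $u$ with values in an interval and on its Riesz fractional gradient. In general the limit is not the corresponding local model: the density has to be replaced by its envelope that is convex in the gradient and, separately, in $u$. The result holds in every dimension for varying nonconvex densities, under a sharp logarithmic condition on their scale of oscillation, and includes stochastic homogenization.
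\end{abstract}

\maketitle

\section{Introduction}

The Riesz fractional gradient $\nabla^s$ \cite{SS15} turns any first order integral functional into a nonlocal one, and a basic test for the resulting model is whether it returns the original functional as $s\to1$. Under superlinear growth this is known for polyconvex densities, with no convexity assumption in the variable $u$ \cite{BCM21}. Under linear growth the natural space is the space $BV^s$ of Comi and Stefani \cite{CS19}, who proved that the fractional variation $\Gamma$-converges to the classical one \cite{CS23}.

Almi, Caponi, Friedrich, and Solombrino \cite{ACFS} began a general study of the linear growth case. They considered convex densities $\psi_k(x,\xi)$ and functions with finitely many values. If $1-s_k$ is small compared with the inverse logarithm of the scale of oscillation of $\psi_k$, they recover the local $\Gamma$-limit of Ambrosio and Braides \cite{AB90}. They ask for an extension to the whole of $BV^s$, in the direction of \cite{CDSZ}, and for a stochastic version. The same logarithmic scaling governs the homogenization of Gagliardo seminorms \cite{BMS,FBS}; see also \cite{AFL} for pair interaction energies on partitions.

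If the density does not depend on $u$, one can pass to the Riesz potential $w$ of $u$, which satisfies $\nabla w=\nabla^su$, and use the local theory. This device is central in \cite{ACFS,KS22,Sch}. It is not enough for densities depending on $u$, such as the weighted total variations $\int a(u)|\nabla u|$ of the Cahn--Hilliard theory, because $u$ and $w$ may be far apart exactly where $\nabla^su$ concentrates. Moreover, $BV^s$ has neither a coarea formula \cite{CS19} nor a local chain rule \cite{CSchain}. For fixed $s$, the dependence on $u$ was raised as an open problem by Sch\"onberger \cite{Sch}.

In this paper we find the $\Gamma$-limit, as $s_k\to1$, of
\[
\int_\Omega\psi_k(x,u,\nabla^{s_k}u)\,\de x,\qquad u\colon\R^n\to[0,1],
\]
for coercive densities $\psi_k(x,t,\xi)$ that are positively one-homogeneous in $\xi$. Theorem~\ref{thm:main} states that it equals the $\Gamma$-limit of
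\[
\int_\Omega\psi_k^\env(x,u,\nabla u)\,\de x,
\]
where $\psi_k^\env$ is the largest function below $\psi_k$ that is convex in $\xi$ and, separately, \emph{convex in $t$}. For instance, if $a\colon[0,1]\to(0,\infty)$ is continuous and $a^{**}$ is its convex envelope, then
\begin{equation}\label{eq:model}
\Gamma\text{-}\lim_{s\to1}\int_\Omega a(u)|\nabla^su|\,\de x=\int_0^1a^{**}(t)\,\mathrm{Per}(\{u>t\};\Omega)\,\de t .
\end{equation}
Convexity in $u$ plays no role in the local theory \cite{DM80}. Here it decides whether the fractional model is consistent with the local one, even on smooth functions (Corollary~\ref{cor:fixed}). We also obtain a stochastic homogenization theorem (Corollary~\ref{cor:hom}), and we show that the logarithmic condition cannot be weakened (Proposition~\ref{prop:sharp}).

The origin of \eqref{eq:model} is the following. If $u$ jumps from $t$ to $t'>t$, half of the mass of $\nabla^su$ lies on each side of the jump. The fractional energy therefore charges $\frac12(a(t)+a(t'))(t'-t)$, the trapezoidal approximation of the local cost $\int_t^{t'}a$. This is never smaller than the local cost precisely when $a$ is convex. The effect extends to smooth functions, since a very low but very steep step of $w$ produces an oscillation of $u$ of order one. The $\Gamma$-limsup inequality follows by alternating such steps with ordinary laminations.

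The main difficulty is to prove that no other microstructure, on any number of scales, lowers the energy further. We subtract from $b(u)\nabla^su$ the cubic error of the trapezoidal rule, and follow the result along the heat flow. From one dyadic scale to the next it behaves like a martingale with a cubic drift. At most scales $u$ is close to a monotone function of one variable, and there separate convexity gives the drift the right sign. The other scales contribute $O(1-s)$ in total. This leads to a coarse-graining inequality (Proposition~\ref{prop:coarse}) that replaces the chain rule and is uniform in the number of scales. The counting of scales follows the principle of quantitative differentiation, see e.g.\ \cite{CKN}. The cubic term is similar to the defect of Duchon and Robert \cite{DR}, and the positivity of cubic expressions in Riesz kernels is familiar from \cite{MPV}. Treating each level of $u$ separately goes back at least to \cite{DM80}.

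The results concern scalar functions. We do not identify the limit for vector-valued maps, nor when the logarithmic condition fails.

Section~\ref{sec:prel} contains preliminaries and Section~\ref{sec:main} the statements. Compactness and the coarse-graining inequality are proved in Section~\ref{sec:coarse}, and $\Gamma$-convergence and its consequences in Section~\ref{sec:gamma}. The proofs of four elementary lemmas are given in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Throughout, $n\ge1$, $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary, $I\coloneqq[0,1]$, $s\in[\frac12,1)$, and $\alpha\coloneqq1-s$. Constants $C$ do not depend on $s$, except in the proof of Proposition~\ref{prop:relax}, where $s$ is fixed. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $\omega_n\coloneqq\mathcal H^{n-1}(\mathbb S^{n-1})$, and $\delta_hu(x)\coloneqq u(x+h)-u(x)$. We denote by $p_r$ the centered Gaussian density with covariance $r^2\mathrm{Id}$, and we set
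\[
P_rf\coloneqq p_r*f,\qquad P_{r,\rho}\coloneqq P_{\sqrt{r^2-\rho^2}}\quad(\rho\le r),\qquad\varpi_r(x)\coloneqq r^{-n}e^{-|x|/r}.
\]
Thus $P_{r,\rho}P_\rho=P_r$, where $P_0$ is the identity.

\subsection{Riesz fractional gradient}
For bounded Lipschitz functions $u$ let
\[
\nabla^su\coloneqq\mu_s\int_{\R^n}\delta_hu\,K_s(h)\,\de h,\quad K_s(h)\coloneqq\frac h{|h|^{n+s+1}},\qquad
|\nabla|^\alpha u\coloneqq(-\Delta)^{\alpha/2}u=-c_\alpha\int_{\R^n}\frac{\delta_hu}{|h|^{n+\alpha}}\,\de h,
\]
with the usual normalizations. These satisfy $\mu_s/\alpha\to n/\omega_n$ and $c_\alpha/\alpha\to1/\omega_n$ as $s\to1$. For $u\in L^\infty(\R^n)$, the distribution $\nabla^su$ is defined by duality with the fractional divergence $\operatorname{div}^s$. Let $\mathcal I^\alpha$ be the Riesz potential. For $u\in C_c^\infty(\R^n)$ and $w\in\mathrm{Lip}_c(\R^n)$ we have, see \cite{CS19,KS22},
\begin{equation}\label{eq:translate}
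\nabla^su=\nabla\mathcal I^\alpha u,\qquad u=|\nabla|^\alpha\mathcal I^\alpha u,\qquad\nabla^s|\nabla|^\alpha w=\nabla w .
\end{equation}
We split $\nabla^s=\nabla^s_{<r}+\nabla^s_{>r}$ according to whether $|h|<r$ or $|h|>r$. An integration by parts gives
\begin{equation}\label{eq:kappa}
\nabla^s_{<r}u=\nabla(\kappa^s_r*u),\qquad\kappa^s_r(h)\coloneqq\frac{\mu_s}{n-\alpha}\big(|h|^{\alpha-n}-r^{\alpha-n}\big)_+,\qquad\|\kappa^s_r\|_1=\frac{\mu_s\omega_n}{n\alpha}r^\alpha .
\end{equation}
In particular, $\kappa_1^s$ converges weakly$^*$ to the Dirac mass at $0$ as $s\to1$.

\begin{lemma}\label{lem:basic}
\textup{(a)} For $u\in C_c^\infty(\R^n)$, $h\in\R^n$, and $r\in(0,1]$,
\[
\|\delta_hu\|_1\le C|h|^s\|\nabla^su\|_1,\qquad\|\nabla^s_{>r}u\|_1\le C\alpha\big(|\log r|\,\|\nabla^su\|_1+\|u\|_1\big).
\]

\textup{(b)} Let $v\colon\R^n\to I$ satisfy $\nabla^sv\in L^1(\Omega;\R^n)$, and let $\eta\in C^\infty_c(\Omega;I)$ be equal to $1$ near a compact set $S$. Then $f\coloneqq\nabla^s(\eta v)-\eta\nabla^sv$ satisfies $\|f\|_1\le C$ and $|f|\le C\alpha$ on $S$, with $C=C(\eta,S)$.

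\textup{(c)} Let $w_k$ be supported in a fixed ball, with $|w_k|\le1$ and $|\nabla w_k|\le L_k$, $L_k\ge1$. If $\alpha_k\to0$ and $\alpha_k\log L_k\to0$, then $\||\nabla|^{\alpha_k}w_k-w_k\|_\infty\to0$.
\end{lemma}

\subsection{Local functionals}
Let $g\colon\overline\Omega\times I\times\R^n\to[0,\infty)$ be continuous, convex and positively one-homogeneous in $\xi$, and comparable to $|\xi|$. For $u\in BV(\Omega;I)$ we set
\[
\mathcal J_g(u)\coloneqq\int_0^1\int_{\Omega\cap\partial^*\{u>t\}}g(x,t,\nu_t)\,\de\mathcal H^{n-1}\de t,
\]
where $\nu_t$ is the inner normal of $\{u>t\}$, and $\mathcal J_g\coloneqq\infty$ elsewhere in $L^1(\Omega)$. By \cite{DM80} and the coarea formula, $\mathcal J_g$ is the $L^1(\Omega)$-relaxation of the functional $\int_\Omega g(x,u,\nabla u)\,\de x$ defined on $W^{1,1}(\Omega;I)$ or, equivalently, on $C^1(\overline\Omega;I)$.

\section{Main result}\label{sec:main}

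Fix $0<\lambda\le\Lambda$ and a modulus of continuity $\sigma$. Let $\mathcal G$ be the class of continuous functions $\psi\colon\R^n\times I\times\R^n\to[0,\infty)$ such that
\begin{itemize}
\item[(i)] $\psi(x,t,\cdot)$ is positively one-homogeneous;
\item[(ii)] $\lambda|\xi|\le\psi(x,t,\xi)\le\Lambda|\xi|$;
\item[(iii)] $|\psi(x,t,\xi)-\psi(x,t',\xi)|\le\sigma(|t-t'|)|\xi|$;
\item[(iv)] for every $\eta>0$ there is $r\in(0,1]$ such that $|\psi(x,t,\xi)-\psi(y,t,\xi)|\le\eta|\xi|$ for all $t,\xi$ and all $|x-y|\le r$. We denote the largest such $r$ by $r_\psi(\eta)$.
\end{itemize}
No convexity is assumed.

\begin{definition}
The \emph{separately convex envelope} $\psi^\env(x,\cdot,\cdot)$ is the supremum of all functions $g\le\psi(x,\cdot,\cdot)$ on $I\times\R^n$ such that $g(t,\cdot)$ and $g(\cdot,\xi)$ are convex for all $t$ and $\xi$.
\end{definition}

\begin{lemma}\label{lem:env}
If $\psi\in\mathcal G$, then $\psi^\env$ is separately convex and satisfies \textup{(i)}, \textup{(ii)}, and \textup{(iii)} with a modulus $\tilde\sigma$ depending only on $\lambda,\Lambda,\sigma$. Moreover, $\psi^\env(y,\cdot,\cdot)\le(1+\eta/\lambda)\psi^\env(x,\cdot,\cdot)$ whenever $|x-y|\le r_\psi(\eta)$.
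\end{lemma}

In particular, $\psi^\env$ is $\Lambda$-Lipschitz in $\xi$. Given $(\psi_k)_k\subset\mathcal G$ and $s_k\to1$, we define $\F_k\colon L^1(\Omega)\to[0,\infty]$ by
\[
\F_k(u)\coloneqq\inf\left\{\int_\Omega\psi_k(x,v,\nabla^{s_k}v)\,\de x:\ v\in L^\infty(\R^n;I),\ v=u\text{ in }\Omega,\ \nabla^{s_k}v\in L^1(\Omega;\R^n)\right\},
\]
with $\inf\emptyset=\infty$. The minimization over extensions is taken from \cite{ACFS}. As in \cite{Sch}, functions whose fractional variation has a singular part are reached by relaxing $\F_k$, which does not change the $\Gamma$-limits. For a bounded open set $A$ we also define
\[
\E_k(u,A)\coloneqq\int_A\psi_k^\env(x,u,\nabla u)\,\de x\quad\text{if }u\in W^{1,1}(A;I),
\]
and $\E_k(u,A)\coloneqq\infty$ elsewhere in $L^1(A)$. We denote by $\F'$, $\E'(\cdot,A)$ the $\Gamma$-lower limits and by $\F''$, $\E''(\cdot,A)$ the $\Gamma$-upper limits in the strong $L^1$ topology, see \cite{DM93}.

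Our \emph{compatibility condition} is
\begin{equation}\label{eq:comp}
(1-s_k)\log r_{\psi_k}(\eta)\to0\quad\text{as }k\to\infty,\text{ for every }\eta>0 .
\end{equation}
It always holds if $\psi_k$ does not depend on $k$. For densities independent of $t$, it follows from the approximation and compatibility conditions of \cite{ACFS}.

\begin{theorem}\label{thm:main}
Let $(\psi_k)_k\subset\mathcal G$ and $s_k\to1$.
\begin{itemize}
\item[(1)] {\bf Compactness.} If $\sup_k\F_k(u_k)<\infty$, then a subsequence of $(u_k)_k$ converges in $L^1(\Omega)$ to a function in $BV(\Omega;I)$.
\item[(2)] {\bf $\Gamma$-convergence.} If \eqref{eq:comp} holds, then
\[
\F'=\E'(\cdot,\Omega)\qquad\text{and}\qquad\F''=\E''(\cdot,\Omega).
\]
Hence $(\F_k)_k$ $\Gamma$-converges if and only if $(\E_k(\cdot,\Omega))_k$ does, and the limits agree.
\end{itemize}
\end{theorem}

For a single density $\psi$, the relaxed local model is $\mathcal J_{\psi^{**}}$, where $\psi^{**}$ is the convex envelope in $\xi$ alone.

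\begin{corollary}\label{cor:fixed}
If $\psi_k=\psi\in\mathcal G$ for all $k$, then $(\F_k)_k$ $\Gamma$-converges to $\mathcal J_{\psi^\env}$. This limit equals $\mathcal J_{\psi^{**}}$ if and only if $t\mapsto\psi^{**}(x,t,\xi)$ is convex for all $x\in\Omega$ and $\xi\in\R^n$.
\end{corollary}

For $\psi=a(t)|\xi|$ we have $\psi^\env=a^{**}(t)|\xi|$, which gives \eqref{eq:model}.

\begin{corollary}\label{cor:hom}
Let $(\vartheta_z)_{z\in\Z^n}$ be an ergodic measure preserving action on a complete probability space. Let $\psi_\omega\in\mathcal G$ be measurable in $\omega$, with $\psi_\omega(x+z,t,\xi)=\psi_{\vartheta_z\omega}(x,t,\xi)$. Let $\psi_k(x,t,\xi)\coloneqq\psi_\omega(x/\varepsilon_k,t,\xi)$, where $\varepsilon_k\to0$ and $(1-s_k)\log\varepsilon_k\to0$. Then, almost surely, $(\F_k)_k$ $\Gamma$-converges to $\mathcal J_{\psi_{\rm hom}}$, with the deterministic density
\[
\psi_{\rm hom}(t,\xi)\coloneqq\lim_{r\to\infty}\frac1{r^n}\inf\left\{\int_{(0,r)^n}\psi_\omega^\env(x,t,\xi+\nabla v)\,\de x:v\in W^{1,1}_0((0,r)^n)\right\}.
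\]
\end{corollary}

Periodic densities are a special case. The scaling condition is sharp, even for densities that are already separately convex.

\begin{proposition}\label{prop:sharp}
Let $n=1$, $\Omega=(-1,1)$, and $\psi_k=a(x/\varepsilon_k,t)|\xi|$ with $a(y,t)\coloneqq2+(2t-1)\cos(2\pi y)$. Let $\varepsilon_k\to0$ and $s_k\to1$. Then $(\F_k)_k$ $\Gamma$-converges to $\mathcal J_{\psi_{\rm hom}}$ if and only if $(1-s_k)\log\varepsilon_k\to0$.
\end{proposition}

\section{Compactness and coarse-graining}\label{sec:coarse}

\subsection{Compactness}
We first reduce to smooth functions with compact support.

\begin{lemma}\label{lem:reduce}
Let $\sup_k\F_k(u_k)<\infty$, let $A'\subset\subset\Omega$ be open, and let $\eta\in C_c^\infty(\Omega;I)$ be equal to $1$ near $\overline{A'}$. Then there are $\tilde u_k\in C_c^\infty(\Omega;I)$ such that
\[
\|\tilde u_k-\eta u_k\|_1\to0,\qquad\sup_k\|\nabla^{s_k}\tilde u_k\|_1<\infty,\qquad\int_{A'}\psi_k^\env(x,\tilde u_k,\nabla^{s_k}\tilde u_k)\,\de x\le\F_k(u_k)+o(1).
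\]
\end{lemma}

\begin{proof}
Let $v_k$ be an extension of $u_k$ that is optimal up to $1/k$. By Lemma~\ref{lem:basic}(b) and the Lipschitz continuity of $\psi_k^\env$ in $\xi$, the functions $\eta v_k$ have the three properties. For fixed $k$, the mollifications of $\eta v_k$ converge in $L^1(\R^n)$ together with their fractional gradients. We take a sufficiently fine one as $\tilde u_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
This is contained in \cite[Section~4]{ACFS}, and we recall the argument in our notation. By Lemma~\ref{lem:basic}(a), $\|\delta_h\tilde u_k\|_1\le C|h|^{1/2}$ for $|h|\le1$. Hence $(u_k)_k$ is precompact in $L^1(A')$ for all $A'\subset\subset\Omega$ and, being bounded, in $L^1(\Omega)$. For $\Psi\in C_c^\infty(\Omega;\R^n)$ we have $\operatorname{div}^{s_k}\Psi\to\operatorname{div}\Psi$ in $L^1(\R^n)$ by \eqref{eq:kappa}. So every limit point $u$ satisfies $\lambda|Du|(\Omega)\le\sup_k\F_k(u_k)$.
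\end{proof}

\subsection{A chain rule with cubic remainder}
In the rest of this section $u\in C_c^\infty(\R^n;I)$. For $b\in C^2(I)$ let $B(t)\coloneqq\int_0^tb$, and consider the error of the trapezoidal rule
\begin{equation}\label{eq:tau}
\tau_b(t,t')\coloneqq\frac{b(t)+b(t')}2(t'-t)-\int_t^{t'}b=\frac{(t'-t)^3}2\int_0^1\theta(1-\theta)\,b''\big(t+\theta(t'-t)\big)\,\de\theta .
\end{equation}
For a Borel set $S\subset\R^n$ and $r>0$ we define
\[
T^b_Su(x)\coloneqq\int_S\tau_b\big(u(x),u(x+h)\big)K_s(h)\,\de h,\qquad m_r^b\coloneqq P_r\big(b(u)\nabla^su-\mu_sT^b_{\{|h|<r\}}u\big).
\]
Note that $m_r^b\to b(u)\nabla^su$ in $L^1(\R^n)$ as $r\to0$.

\begin{lemma}\label{lem:chain}
We have
\begin{equation}\label{eq:chain}
m_r^b=P_r\big(\nabla^s_{<r}B(u)+b(u)\nabla^s_{>r}u\big)+e_r^b,\qquad|e_r^b|\le\frac{C\alpha}r\,\varpi_r*\int_{|h|<r}\frac{|\delta_hu|}{|h|^{n+s-1}}\,\de h,
\end{equation}
with $C=C(n,b)$. In particular, $\|e_r^b\|_1\le C\alpha\|\nabla^su\|_1$.
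\end{lemma}

\begin{proof}
Let $D(y,h)\coloneqq\delta_h(b(u))(y)\,\delta_hu(y)$. By \eqref{eq:tau},
\[
b(u)\delta_hu-\tau_b(u,u(\cdot+h))-\delta_h(B(u))=-\tfrac12D(\cdot,h).
\]
Since $D(y+h,-h)=D(y,h)$ and $K_s$ is odd, the identity in \eqref{eq:chain} holds with
\[
e_r^b(x)=-\frac{\mu_s}4\int_{\R^n}\int_{|h|<r}\big(p_r(x-y)-p_r(x-y-h)\big)D(y,h)K_s(h)\,\de h\,\de y .
\]
The pointwise bound follows from $|D|\le C|\delta_hu|$ and $|p_r(z)-p_r(z-h)|\le C\varpi_r(z)|h|/r$ for $|h|<r$. The $L^1$ bound then follows from Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{The sign of the remainder}
For $j\in\Z$ and $L\in\N$ let $r_j\coloneqq2^{-j}$, $A_j\coloneqq\{r_{j+1}\le|h|<r_j\}$, and
\begin{gather*}
q_j\coloneqq\int_{A_j}\frac{|\delta_hu|^3}{|h|^{n+s}}\,\de h,\qquad N_j\coloneqq\Big(\varpi_{r_j}*\sum_{l\in\Z}2^{-|l|/4}q_{j+l}\Big)^{1/3},\\
d_{j,L}\coloneqq P_{r_j,r_{j+L}}\big|P_{r_{j+L}}\nabla^su\big|-\big|P_{r_j}\nabla^su\big| .
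\end{gather*}
The function $d_{j,L}$ measures the cancellations of $\nabla^su$ between the scales $r_{j+L}$ and $r_j$. By Jensen's inequality it is nonnegative and nondecreasing in $L$. We put $\mathcal Q(u)\coloneqq\sum_j\|q_j\|_1$, which is finite because $u\in C_c^\infty(\R^n)$. The numbers $\|P_{r_j}\nabla^su\|_1$ are nondecreasing in $j$ and at most $\|\nabla^su\|_1$, so
\begin{equation}\label{eq:sums}
\sum_{j\in\Z}\|N_j^3\|_1\le C\mathcal Q(u),\qquad\sum_{j\in\Z}\|d_{j,L}\|_1\le L\|\nabla^su\|_1 .
\end{equation}

We now fix a density of the form
\begin{equation}\label{eq:g}
g(t,\xi)=\sum_{i=0}^Mb_i(t)\varphi_i(\xi),
\end{equation}
where $b_i\in C^2(I)$ are strictly positive and $\varphi_i\colon\R^n\to[0,\infty)$ are convex and positively one-homogeneous. Let $\gamma_n>0$ be the average of $|y_1|$ over $\mathbb S^{n-1}$.

\begin{lemma}\label{lem:drift}
Assume that $\partial_t^2g(t,\xi)\ge12c|\xi|$ for some $c\ge0$. For every $\varepsilon>0$ there is $L\in\N$ with the following property. If $s\ge1-1/L$, $u\in C_c^\infty(\R^n;I)$, $j\in\Z$, $x\in\R^n$, and $z_i\in\partial\varphi_i(m^{b_i}_{r_j}(x))$ for all $i$, then
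\begin{equation}\label{eq:drift}
\sum_{i=0}^Mz_i\cdot P_{r_j}T^{b_i}_{A_j}u(x)\ge c\gamma_nP_{r_j}q_j(x)-\varepsilon N_j(x)^3-L\,d_{j,L}(x).
\end{equation}
\end{lemma}

\begin{proof}
Passing to $u(x+r_j\,\cdot)$ multiplies $m^{b_i}_{r_j}(x)$ and every term of \eqref{eq:drift} by $r_j^s$, and $\partial\varphi_i$ is zero-homogeneous. So we may take $x=0$ and $j=0$. We write $\varpi\coloneqq\varpi_1$.

Suppose that for every $k\in\N$ the inequality fails with $L=k$, for some $s_k\ge1-1/k$, $u_k$, and $z_i^k$. Let $a_k$ and $d^k_L$ be the values of $N_0(0)$ and $d_{0,L}(0)$ for $u_k$. The vectors $z_i^k$ are bounded, and $|\delta_hu_k|\le1$. By \eqref{eq:tau}, the left-hand side of \eqref{eq:drift} and $P_1q_0(0)$ are therefore at most $C\min\{1,a_k^3\}$ in absolute value. The failure of \eqref{eq:drift} gives
\[
\varepsilon a_k^3+k\,d^k_k<C\min\{1,a_k^3\}.
\]
Hence $0<a_k\le C$ and, by monotonicity in $L$,
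\begin{equation}\label{eq:nodefect}
d_L^k/a_k\to0\quad\text{as }k\to\infty,\text{ for every }L\in\N .
\end{equation}

{\bf Step 1} (Blow-up). Let $t_k$ be the mean of $u_k$ over the unit ball, and let $v_k\coloneqq(u_k-t_k)/a_k$. By the definition of $N_0$,
\begin{equation}\label{eq:vk}
\int_{\R^n}\int_{\R^n}\varpi(y)\,|\delta_hv_k(y)|^3\,\frac{\min\{|h|,|h|^{-1}\}^{1/4}}{|h|^{n+s_k}}\,\de h\,\de y\le C .
\end{equation}
Restricting $y$ to the unit ball, where $v_k$ has zero mean, we get $\int|v_k|^3(1+|y|)^{-n-5/4}\,\de y\le C$. As $s_k\ge\frac12$, \eqref{eq:vk} also shows that $(v_k)_k$ is bounded in $W^{1/12,3}$ on every ball. Up to a subsequence, $v_k\to v$ a.e.\ and in $L^3(\varpi\,\de y)$. We may also assume that $t_k\to\bar t$, $a_k\to\bar a\ge0$, and $z_i^k\to z_i$. Then $u_k\to\bar u\coloneqq\bar t+\bar av$ a.e.

H\"older's inequality and \eqref{eq:vk} give
\[
\int_{\R^n}\int_{\R^n}\varpi(y)|\delta_hv_k(y)|\frac{\min\{|h|,1\}}{|h|^{n+s_k}}\,\de h\,\de y\le C\left(\int_{\R^n}\frac{\min\{|h|^{11/8},|h|^{1/8}\}}{|h|^{n+s_k}}\,\de h\right)^{2/3}\le C .
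\]
Since $\mu_{s_k}\le C(1-s_k)\to0$, we deduce that
\begin{equation}\label{eq:small}
\frac1{a_k}\int_{\R^n}\varpi\,|\nabla^{s_k}_{>1}u_k|\,\de y\to0,\qquad\frac{e_1^{b_i}(0)}{a_k}\to0 .
\end{equation}
For fixed $\rho>0$, the functions $\kappa_1^{s_k}*\nabla p_\rho$ converge pointwise to $\nabla p_\rho$ and are bounded by $C_\rho\varpi$. So \eqref{eq:kappa} yields
\begin{equation}\label{eq:near}
P_\rho\nabla^{s_k}_{<1}f_k\to\nabla P_\rho f\quad\text{pointwise, whenever }f_k\to f\text{ in }L^1(\varpi\,\de y).
\end{equation}

{\bf Step 2} (The limit is monotone and one-dimensional). By \eqref{eq:small} and \eqref{eq:near}, we have $a_k^{-1}P_\rho\nabla^{s_k}u_k\to\nabla P_\rho v$ pointwise. By \eqref{eq:nodefect} and Fatou's lemma, for $\rho=2^{-L}$ with $L\geq 1$,
\[
P_{1,\rho}|\nabla P_\rho v|(0)\le|\nabla P_1v(0)|=|P_{1,\rho}\nabla P_\rho v(0)| .
\]
Choose $\nu\in\mathbb S^{n-1}$ with $\nabla P_1v(0)=|\nabla P_1v(0)|\nu$. As the Gaussian is positive, the last inequality forces $\nabla P_\rho v=|\nabla P_\rho v|\nu$ everywhere. Letting $L\to\infty$, we see that $v$ is a nondecreasing function of $y\cdot\nu$.

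We divide the negation of \eqref{eq:drift} by $a_k^3$, drop the last term, and let $k\to\infty$. Since $\delta_hv_k\to\delta_hv$ in $L^3(\R^n\times A_0;p_1\,\de y\,\de h)$, we obtain from \eqref{eq:tau}
\begin{equation}\label{eq:limit}
\sum_iz_i\cdot\int_{\R^n}p_1\int_{A_0}(\delta_hv)^3\beta_i\,\frac{h\,\de h}{|h|^{n+2}}\,\de y\le c\gamma_n\int_{\R^n}p_1\int_{A_0}\frac{|\delta_hv|^3}{|h|^{n+1}}\,\de h\,\de y-\varepsilon,
\end{equation}
where $\beta_i(y,h)\coloneqq\frac12\int_0^1\theta(1-\theta)b_i''(\bar u(y)+\theta\delta_h\bar u(y))\,\de\theta$. In particular, $v$ is not constant.

{\bf Step 3} (Conclusion). Let $B_i$ be the primitive of $b_i$. The functions $(B_i(u_k)-B_i(t_k))/a_k$ converge in $L^1(\varpi\,\de y)$ to $v^i\coloneqq\int_0^vb_i(\bar t+\bar a\theta)\,\de\theta$. Because $b_i>0$, this is again a nonconstant nondecreasing function of $y\cdot\nu$. By \eqref{eq:chain}, \eqref{eq:small}, and \eqref{eq:near}, the vectors $m_1^{b_i}(0)/a_k$ converge to $\nabla P_1v^i(0)$, which is a strictly positive multiple of $\nu$. Therefore $z_i\in\partial\varphi_i(\nu)$, and so $z_i\cdot\nu=\varphi_i(\nu)$.

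For fixed $y$, the factor $(\delta_hv)^3\beta_i$ depends only on $h\cdot\nu$. By symmetry, the vector integrals in \eqref{eq:limit} are parallel to $\nu$. Moreover, $(\delta_hv)(h\cdot\nu)\ge0$, and $\sum_i\beta_i\varphi_i(\nu)\ge c$ by the assumption on $\partial_t^2g$. The left-hand side of \eqref{eq:limit} is thus at least
\[
c\int_{\R^n}p_1\int_{A_0}\frac{|\delta_hv|^3}{|h|^{n+1}}\,\frac{|h\cdot\nu|}{|h|}\,\de h\,\de y\ \ge\ c\gamma_n\int_{\R^n}p_1\int_{A_0}\frac{|\delta_hv|^3}{|h|^{n+1}}\,\de h\,\de y .
\]
In the last step we used Chebyshev's integral inequality on each half-sphere $\{|h|=\rho,\ \pm h\cdot\nu>0\}$, on which $|\delta_hv(y)|$ is a nondecreasing function of $|h\cdot\nu|$. This contradicts \eqref{eq:limit}.
\end{proof}

Summing over the scales gives the main estimate.

\begin{proposition}[Coarse-graining]\label{prop:coarse}
Let $g$ be as in \eqref{eq:g} and convex in $t$. For every $\varepsilon>0$ there is $s_0<1$ such that, for all $s\in[s_0,1)$, all $u\in C_c^\infty(\R^n;I)$, and all $R\in2^\Z$,
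\[
\int_{\R^n}\Big(\sum_{i=0}^M\varphi_i(m_R^{b_i})-P_R\big[g(u,\nabla^su)\big]\Big)_+\de x\le\varepsilon\|\nabla^su\|_1 .
\]
\end{proposition}

\begin{proof}
Let $g$, $c$, $\varepsilon$, $L$, and $s$ be as in Lemma~\ref{lem:drift}, and set $G_j\coloneqq\sum_i\varphi_i(m^{b_i}_{r_j})$. By definition,
\[
P_{r_j,r_{j+1}}m^{b_i}_{r_{j+1}}=m^{b_i}_{r_j}+\mu_sP_{r_j}T^{b_i}_{A_j}u .
\]
Jensen's inequality, the subgradient inequality, and \eqref{eq:drift} give, at every point,
\[
P_{r_j,r_{j+1}}G_{j+1}\ge G_j+\mu_s\big(c\gamma_nP_{r_j}q_j-\varepsilon N_j^3-Ld_{j,L}\big).
\]
Let $R=r_J$. We apply $P_{R,r_j}$ and sum over $j\ge J$. Since $b_i>0$, we have $G_j\to g(u,\nabla^su)$ in $L^1(\R^n)$ as $j\to\infty$. Hence, almost everywhere,
\begin{equation}\label{eq:summed}
P_R[g(u,\nabla^su)]\ge G_J+\mu_s\sum_{j\ge J}P_{R,r_j}\big(c\gamma_nP_{r_j}q_j-\varepsilon N_j^3-Ld_{j,L}\big).
\end{equation}

We first use \eqref{eq:summed} for the density $(1+6t^2)|\xi|$, with $c=1$. Integrating, letting $J\to-\infty$, and recalling \eqref{eq:sums}, we get
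\[
7\|\nabla^su\|_1\ge(\gamma_n-C\varepsilon)\mu_s\mathcal Q(u)-\mu_sL^2\|\nabla^su\|_1 .
\]
With $\varepsilon$ small depending on $n$, this shows that $\mu_s\mathcal Q(u)\le C\|\nabla^su\|_1$ for all $s$ close to $1$.

We then use \eqref{eq:summed} for the given density, with $c=0$ and arbitrary $\varepsilon$. The integral in the statement is at most
\[
C\varepsilon\mu_s\mathcal Q(u)+\mu_sL^2\|\nabla^su\|_1\le(C\varepsilon+\mu_sL^2)\|\nabla^su\|_1 .
\]
Since $\mu_s\to0$ as $s\to1$, the proof is complete.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:gamma}

In the proof of Theorem~\ref{thm:main}(2) we write $\alpha_k\coloneqq1-s_k$ and fix $R_k\in2^\Z$ such that
\begin{equation}\label{eq:Rk}
\alpha_k\log R_k\to0,\qquad R_k/r_{\psi_k}(\eta)\to0\quad\text{for every }\eta>0 .
\end{equation}
By \eqref{eq:comp}, one can take $R_k$ comparable to $\alpha_kr_{\psi_k}(\eta_k)$, with $\eta_k\to0$ slowly enough. Note that $R_k\to0$.

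We need two facts about the local functionals. The first is the usual gluing estimate.

\begin{lemma}\label{lem:glue}
Let $A'\subset\subset A\subset U$ be bounded open sets and let $u\in BV(U;I)$. Then
\[
\E'(u,U)\le\E'(u,A)+\Lambda|Du|(U\setminus\overline{A'}),
\]
and the same holds for $\E''$.
\end{lemma}

The second extracts a function from a blurred subgraph. We call $H\colon\R^n\times\R\to I$ a \emph{profile} if it is nonincreasing in $t$, equal to $1$ for $t<0$ and to $0$ for $t\ge1$, and smooth in $x$, with each $x$-derivative bounded on $\R^n\times\R$.

\begin{lemma}\label{lem:level}
Let $H$ be a profile, $A$ a bounded open set, $k\in\N$, and $\delta\in(0,\frac1{10})$. Then there is $v\in C^\infty(\R^n;[\delta,1-\delta])$ such that $\|\nabla v\|_\infty\le\delta^{-1}\sup|\nabla_xH|$ and
\begin{gather*}
\E_k(v,A)\le\frac{1+\tilde\sigma(3\delta)/\lambda}{1-3\delta}\int_A\int_0^1\psi_k^\env(x,t,\nabla_xH)\,\de t\,\de x,\\
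|v(x)-c|\le3\delta+\frac1\delta\int_0^1|H(x,t)-\mathbf 1_{\{t<c\}}|\,\de t\quad\text{for all }x\in\R^n,\ c\in I .
\end{gather*}
Moreover, $v(x)=v(y)$ whenever $H(x,\cdot)=H(y,\cdot)$.
\end{lemma}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-liminf inequality}

\begin{proposition}\label{prop:liminf}
Assume \eqref{eq:comp}. If $u_k\to u$ in $L^1(\Omega)$, then $\E'(u,\Omega)\le\liminf_k\F_k(u_k)$.
\end{proposition}

\begin{proof}
Passing to a subsequence can only increase $\E'$, so we may assume that $\F_k(u_k)$ has a finite limit $\ell$. Then $u\in BV(\Omega;I)$. By Lemma~\ref{lem:glue} it suffices to prove that $\E'(u,A)\le\ell$ for every open $A\subset\subset\Omega$. Fix $A\subset\subset A'\subset\subset\Omega$, let $\tilde u_k$ be given by Lemma~\ref{lem:reduce}, and set $\xi_k\coloneqq\nabla^{s_k}\tilde u_k$. Below, $M$ is a large integer and $\varepsilon_M$ denotes quantities independent of $k$ that vanish as $M\to\infty$.

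{\bf Step 1} (Bernstein polynomials). For $t\in I$ let $\hat t\coloneqq\frac1M+(1-\frac2M)t$ and
\[
b_i(t)\coloneqq\binom Mi\hat t^{\,i}(1-\hat t)^{M-i}>0,\qquad B_i(t)\coloneqq\int_0^tb_i,\qquad i=0,\dots,M .
\]
Then $\sum_ib_i=1$ and $\sum_ib_i(t)(\frac iM-t)^2\le\frac1M$. Let $\mathcal S$ be the set of all functions $\psi_k^\env(x,\cdot,\cdot)$ with $k\in\N$ and $x\in\R^n$. For $g\in\mathcal S$ put
\[
g_M(t,\xi)\coloneqq\sum_ib_i(t)\,g(\tfrac iM,\xi).
\]
This density has the form \eqref{eq:g}. It is convex in $t$, because $\partial_t^2g_M$ is a combination of second differences of $g(\cdot,\xi)$ with nonnegative coefficients. By Lemma~\ref{lem:env}, $g_M\le(1+\varepsilon_M)g$ for all $g\in\mathcal S$.

{\bf Step 2} (Coarse-graining). Let $m_k^i$ be the field $m^{b_i}_{R_k}$ associated with $\tilde u_k$ and $s_k$. By Lemma~\ref{lem:env}, $\mathcal S$ is precompact in $C(I\times\mathbb S^{n-1})$. So it has a finite subset that approximates each of its elements, from above and below, within a factor $1+1/M$. We apply Proposition~\ref{prop:coarse} to $g_M$ for each $g$ in this subset. For every $x\in\R^n$ we obtain
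\[
\sum_i\psi_k^\env\big(x,\tfrac iM,m_k^i(x)\big)\le(1+\varepsilon_M)\int_{\R^n}p_{R_k}(x-y)\,\psi_k^\env\big(x,\tilde u_k(y),\xi_k(y)\big)\,\de y+E_k(x),
\]
where $\|E_k\|_1\to0$ as $k\to\infty$. We integrate over $x\in A$. By \eqref{eq:Rk}, Lemma~\ref{lem:env}, and the bound on $\|\xi_k\|_1$, we can replace $\psi_k^\env(x,\cdot,\cdot)$ by $\psi_k^\env(y,\cdot,\cdot)$ and restrict $y$ to $A'$, with a vanishing error. Hence
\begin{equation}\label{eq:step2}
\limsup_k\int_A\sum_i\psi_k^\env\big(x,\tfrac iM,m_k^i\big)\,\de x\le(1+\varepsilon_M)\ell .
\end{equation}
Let $\chi_k\coloneqq p_{R_k}*\kappa^{s_k}_{R_k}/\|\kappa^{s_k}_{R_k}\|_1$. These are probability densities concentrating at the origin. By \eqref{eq:kappa} and \eqref{eq:Rk} we have $\|\kappa^{s_k}_{R_k}\|_1\to1$. By Lemmas~\ref{lem:chain} and~\ref{lem:basic}(a),
\[
\Big\|m_k^i-\|\kappa^{s_k}_{R_k}\|_1\nabla\big(\chi_k*B_i(\tilde u_k)\big)\Big\|_1\le C_M\alpha_k(1+|\log R_k|)\to0 .
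\]
So \eqref{eq:step2} also holds with $\nabla(\chi_k*B_i(\tilde u_k))$ in place of $m_k^i$.

{\bf Step 3} (A local competitor). Let $t_i\coloneqq\sum_{l<i}B_l(1)$, so that $0=t_0<\dots<t_{M+1}=1$. Define
\[
H_k(x,t)\coloneqq\frac{\chi_k*B_i(\tilde u_k)(x)}{B_i(1)}\quad\text{for }t\in[t_i,t_{i+1}),
\]
and extend $H_k$ by $1$ for $t<0$ and by $0$ for $t\ge1$. The ratio $b_{i+1}/b_i$ is increasing, and therefore $B_{i+1}/B_{i+1}(1)\le B_i/B_i(1)$ on $I$. Thus $H_k$ is a profile.

By the second moment bound in Step 1, $|\sum_{l<i}b_l(t)-\mathbf 1_{\{t<i/M\}}|\le\min\{1,M^{-1}(t-\frac iM)^{-2}\}$. Integration gives
\begin{equation}\label{eq:bern}
\Big|\sum_{l<i}B_l(t)-\min\{t,\tfrac iM\}\Big|\le CM^{-1/2}\quad\text{for }t\in I,\ 0\le i\le M+1 .
\end{equation}
In particular, $|t_i-\frac iM|\le CM^{-1/2}$. By Step 2 and Lemma~\ref{lem:env},
\[
\limsup_k\int_A\int_0^1\psi_k^\env(x,t,\nabla_xH_k)\,\de t\,\de x\le(1+\varepsilon_M)\ell .
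\]
Moreover, $H_k\to H$ in $L^1(A\times I)$, where $H(x,t)\coloneqq B_i(u(x))/B_i(1)$ for $t\in[t_i,t_{i+1})$. We have $\int_0^1H(x,t)\,\de t=u(x)$ and, by \eqref{eq:bern}, $\int_0^{u(x)}H(x,t)\,\de t\ge u(x)-CM^{-1/2}$. Hence
\[
\int_0^1|H(x,t)-\mathbf 1_{\{t<u(x)\}}|\,\de t\le CM^{-1/2}.
\]
Lemma~\ref{lem:level} with $\delta=M^{-1/4}$ now gives functions $v_k$ with
\[
\limsup_k\|v_k-u\|_{L^1(A)}\le CM^{-1/4},\qquad\limsup_k\E_k(v_k,A)\le(1+\varepsilon_M)\ell .
\]
Letting $M\to\infty$, we conclude that $\E'(u,A)\le\ell$.
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-limsup inequality}
The envelope can be reached for each fixed $s$. Let $\mathcal U$ be the set of smooth functions on $\R^n$ that have bounded derivatives of all orders and take values in a compact subset of $(0,1)$.

\begin{proposition}\label{prop:relax}
Let $s$ be fixed, $\psi\in\mathcal G$, and $u\in\mathcal U$. Then there are $u_l\in\mathcal U$ with $u_l\to u$ in $L^1(\Omega)$ and
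\[
\limsup_l\int_\Omega\psi(x,u_l,\nabla^su_l)\,\de x\le\int_\Omega\psi^\env(x,u,\nabla^su)\,\de x .
\]
\end{proposition}

\begin{proof}
Let $\rho$ be a smooth even probability density on $\R$ with $\{\rho>0\}=(-1,1)$. Put $\beta(y)\coloneqq\int_0^y\rho$ and $X\coloneqq|\nabla|^\alpha\beta$. The function $X$ is odd and continuous, and vanishes at infinity. Since $\beta$ is maximal at $1$, we have $X(1)>0$. So the law of $X$ under $\rho$ is centered and is not a Dirac mass.

For a continuous $g$ on $\overline\Omega\times I\times\R^n$ satisfying (i) and (ii), define
\begin{align*}
\mathcal Ag(x,t,\xi)&\coloneqq\min_{|e|\le|\xi|}\tfrac12\big(g(x,t,\xi+e)+g(x,t,\xi-e)\big),\\
\mathcal Bg(x,t,\xi)&\coloneqq\min\left\{\int_\R g(x,t+aX(y),\xi)\rho(y)\,\de y:0\le2a\|X\|_\infty\le t(1-t)\right\}.
\end{align*}
Both functions are continuous, satisfy (i) and (ii), and lie below $g$. Let $F_g(u)\coloneqq\int_\Omega g(x,u,\nabla^su)\,\de x$ on $\mathcal U$, and let $\overline F_g$ be its relaxation on $\mathcal U$ with respect to convergence in $L^1(\Omega)$.

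{\bf Step 1} ($\overline F_g\le F_{\mathcal Bg}$). Fix $u\in\mathcal U$ and a small $\varepsilon>0$. We cover $\Omega$, up to measure $\varepsilon$, by finitely many disjoint open cubes $Q_i\subset\Omega$ on which $(x,u,\nabla^su)$ stays within $\varepsilon$ of its value $(x_i,t_i,\xi_i)$ at the center. Let $a_i$ be optimal for $\mathcal Bg(x_i,t_i,\xi_i)$, and let $\zeta_i\in C_c^\infty(Q_i;I)$ be equal to $1$ on all but a fraction $\varepsilon$ of $Q_i$. If $a_i=0$ or $\xi_i=0$, then $g=\mathcal Bg$ at $(x_i,t_i,\xi_i)$, and we omit $i$ from the sums below.

For $\delta\in(0,\frac14)$ let $\pi_\delta$ be the smooth $1$-periodic function equal to $\beta(y/\delta)-y$ on $[-\frac12,\frac12]$. The difference $\pi_\delta-\beta(\cdot/\delta)$ is uniformly bounded on $\R$ and equals $-y$ on $[-\frac34,\frac34]$. Therefore
\begin{equation}\label{eq:saw}
\delta^\alpha|\nabla|^\alpha\pi_\delta(y)=X(y/\delta)+O(\delta^\alpha)\quad\text{uniformly for }|y|\le\tfrac12 .
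\end{equation}
Define $\ell_i$ by $\ell_i^s|\xi_i|=a_i\delta^\alpha$, so that $\ell_i\to0$ as $\delta\to0$. Let $y_i(x)\in[-\frac12,\frac12)$ be congruent to $x\cdot\xi_i/(\ell_i|\xi_i|)$ modulo $1$, and set
\[
w_i\coloneqq\ell_i|\xi_i|\,\pi_\delta(y_i),\qquad u_\delta\coloneqq u+|\nabla|^\alpha\sum_i\zeta_iw_i .
\]
The integral formula for $|\nabla|^\alpha$ gives $\||\nabla|^\alpha(\zeta_iw_i)-\zeta_i|\nabla|^\alpha w_i\|_\infty\le C(\zeta_i)\|w_i\|_\infty\to0$. On functions of one variable, $|\nabla|^\alpha$ acts as the one-dimensional operator. By \eqref{eq:translate} and \eqref{eq:saw} we thus have, uniformly on $\R^n$ as $\delta\to0$,
\[
u_\delta=u+\sum_i\zeta_ia_iX(y_i/\delta)+o(1),\qquad\nabla^su_\delta=\nabla^su+\sum_i\zeta_i\xi_i\big(\delta^{-1}\rho(y_i/\delta)-1\big)+o(1).
\]
It follows that $u_\delta\in\mathcal U$ for small $\varepsilon$ and $\delta$, and that $u_\delta\to u$ in $L^1(\Omega)$. The distance in $L^1(Q_i)$ between $\nabla^su_\delta$ and $\xi_i\delta^{-1}\rho(y_i/\delta)$ is at most $C\varepsilon|Q_i|+o(1)$, with $C$ depending only on $u$. By continuity and homogeneity, for every $\eta>0$ we have
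\[
|g(x,t,\xi)-g(x,t,\xi')|\le\eta|\xi|+C_\eta|\xi-\xi'|.
\]
Averaging over the periods, we obtain
\[
\limsup_{\delta\to0}\int_{Q_i}g(x,u_\delta,\nabla^su_\delta)\,\de x\le|Q_i|\left(\int_\R g(x_i,t_i+a_iX(y),\xi_i)\rho(y)\,\de y+o_\varepsilon(1)\right),
\]
where $o_\varepsilon(1)\to0$ as $\varepsilon\to0$, uniformly in $i$. Outside these cubes, $(u_\delta,\nabla^su_\delta)\to(u,\nabla^su)$ uniformly. Summing and letting $\varepsilon\to0$ proves the claim.

{\bf Step 2} ($\overline F_g\le F_{\mathcal Ag}$). We repeat the construction with $w_i(x)\coloneqq\delta\pi(x\cdot e_i/\delta)$. Here $e_i$ is optimal for $\mathcal Ag(x_i,t_i,\xi_i)$, and $\pi$ is a smooth $1$-periodic function with $|\pi'|\le1$, such that $\pi'$ takes each of the values $\pm1$ on a fraction at least $\frac12-\varepsilon$ of the period. Now $\||\nabla|^\alpha w_i\|_\infty=O(\delta^s)$. Hence $u_\delta\to u$ uniformly, while $\nabla^su_\delta=\nabla^su+\sum_i\zeta_ie_i\pi'(x\cdot e_i/\delta)+o(1)$. The claim follows as before.

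{\bf Step 3} (Iteration). The functions $g_m\coloneqq(\mathcal B\mathcal A)^m\psi$ decrease to an upper semicontinuous function $g_\infty\le\psi$. Steps 1 and 2 and the lower semicontinuity of relaxations give $\overline F_\psi\le\overline F_{g_m}\le F_{g_m}$. Hence $\overline F_\psi\le F_{g_\infty}$, and it remains to show that $g_\infty$ is separately convex.

By monotone convergence, $g_\infty$ lies below each of its averages that appear in the definitions of $\mathcal A$ and $\mathcal B$. Consider its restriction $f$ to a compact segment in the variable $t$, or to a compact segment in the variable $\xi$ that does not contain $0$. At each interior point, $f$ is below its average with respect to a probability measure on the segment that has this point as barycenter and is not a Dirac mass. So the sum of $f$ and a strictly convex quadratic polynomial attains its maximum only at the endpoints. This implies that $f$ lies below its chord. On lines through $\xi=0$, convexity follows from homogeneity and positivity. Thus $g_\infty\le\psi^\env$.
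\end{proof}

\begin{proposition}\label{prop:limsup}
Assume \eqref{eq:comp}. Then $\F'\le\E'(\cdot,\Omega)$ and $\F''\le\E''(\cdot,\Omega)$.
\end{proposition}

\begin{proof}
We prove the second inequality. The first follows by applying it along a subsequence on which $\E'(u,\Omega)$ is attained as a limit. We may assume that $u\in BV(\Omega;I)$. We extend $u$ to a function in $BV(\R^n;I)$ with $|Du|(\partial\Omega)=0$, see \cite{AFP}. Given $\varepsilon>0$, Lemma~\ref{lem:glue} provides a bounded open set $U\supset\supset\Omega$ and functions $v_k\in W^{1,1}(U;I)$ with
\[
v_k\to u\text{ in }L^1(U),\qquad\limsup_k\E_k(v_k,U)\le\E''(u,\Omega)+\varepsilon .
\]

Extend $v_k$ by $0$, let $\phi_k$ be a standard mollifier of radius $R_k$, and consider the profile $H_k(\cdot,t)\coloneqq\phi_k*\mathbf 1_{\{v_k>t\}}$. By Jensen's inequality, the coarea formula, \eqref{eq:Rk}, and Lemma~\ref{lem:env},
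\[
\int_\Omega\int_0^1\psi_k^\env(x,t,\nabla_xH_k)\,\de t\,\de x\le(1+o(1))\,\E_k(v_k,U).
\]
Moreover, $H_k\to\mathbf 1_{\{t<u(x)\}}$ in $L^1(\Omega\times I)$. For fixed $\delta$, Lemma~\ref{lem:level} yields $\hat v_k\in C^\infty(\R^n;[\delta,1-\delta])$ with $|\nabla\hat v_k|\le C/(\delta R_k)$ and
\[
\limsup_k\|\hat v_k-u\|_{L^1(\Omega)}\le3\delta|\Omega|,\qquad\limsup_k\E_k(\hat v_k,\Omega)\le(1+o_\delta(1))\big(\E''(u,\Omega)+\varepsilon\big).
\]
Each $\hat v_k$ equals a constant $c_k$ outside a ball independent of $k$. Set
\[
u_k\coloneqq c_k+|\nabla|^{\alpha_k}(\hat v_k-c_k).
\]
Then $\nabla^{s_k}u_k=\nabla\hat v_k$ by \eqref{eq:translate}, and $\|u_k-\hat v_k\|_\infty\to0$ by Lemma~\ref{lem:basic}(c) and \eqref{eq:Rk}. So $u_k\in\mathcal U$ for large $k$, and
\[
\int_\Omega\psi_k^\env(x,u_k,\nabla^{s_k}u_k)\,\de x\le(1+o(1))\,\E_k(\hat v_k,\Omega).
\]
By Proposition~\ref{prop:relax}, there is $u_k'\in\mathcal U$ with $\|u_k'-u_k\|_{L^1(\Omega)}\le1/k$ such that $\F_k(u_k')$ exceeds the left-hand side by at most $1/k$. We conclude by letting $k\to\infty$, then $\delta\to0$, and finally $\varepsilon\to0$.
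\end{proof}

Propositions~\ref{prop:liminf} and~\ref{prop:limsup} give $\F'=\E'(\cdot,\Omega)$ and $\F''\le\E''(\cdot,\Omega)$. For the remaining inequality, fix $u$. By the compactness of $\Gamma$-convergence and a diagonal argument, there is a subsequence along which $\E_k(\cdot,\Omega)$ $\Gamma$-converges to a functional with value $\E''(u,\Omega)$ at $u$. Proposition~\ref{prop:liminf}, applied along this subsequence, gives $\E''(u,\Omega)\le\F''(u)$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
The sequence $(\E_k(\cdot,\Omega))_k$ is constant, so it $\Gamma$-converges to its relaxation $\mathcal J_{\psi^\env}$. We have $\psi^\env\le\psi^{**}$, with equality at a point $x$ exactly when $\psi^{**}(x,\cdot,\cdot)$ is convex in $t$. Both functions are continuous. If they differ for some $x\in\Omega$, then they differ at some $(x,t,\xi)$ with $t\in(0,1)$. In this case $\mathcal J_{\psi^\env}(u)<\mathcal J_{\psi^{**}}(u)$ for every $u\in C^1(\overline\Omega;I)$ with $u(x)=t$ and $\nabla u(x)=\xi$.
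\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Condition \eqref{eq:comp} holds, so we only have to compute the $\Gamma$-limit of $\E_k(\cdot,\Omega)$. Taking the envelope is a continuous operation on densities, so $\psi_\omega^\env$ is measurable and stationary. We use the homogenization theorem for convex integrands with linear growth \cite{AML}, see also \cite{CDSZ}. For fixed $t$ it states that, almost surely, the limit $\psi_{\rm hom}(t,\cdot)$ exists and is deterministic, and that on every bounded Lipschitz open set $A$ the functionals $\int_A\psi_\omega^\env(x/\varepsilon_k,t,\nabla v)\,\de x$ $\Gamma$-converge in $L^1(A)$ to $\int_A\psi_{\rm hom}(t,Dv)$. By Lemma~\ref{lem:env}, this holds almost surely for all $t$ at once, and $\psi_{\rm hom}$ is continuous.

Let $v_k\to u$ in $L^1(\Omega)$, and let $\Theta_i$ be the truncation to $[\frac iM,\frac{i+1}M]$. Then
\[
(1+\varepsilon_M)\,\E_k(v_k,\Omega)\ge\sum_{i=0}^{M-1}\int_\Omega\psi_\omega^\env\big(\tfrac x{\varepsilon_k},\tfrac iM,\nabla\Theta_i(v_k)\big)\,\de x,
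\]
where $\varepsilon_M\coloneqq\tilde\sigma(1/M)/\lambda$. We let $k\to\infty$ and then $M\to\infty$. The coarea formula gives $\E'(u,\Omega)\ge\mathcal J_{\psi_{\rm hom}}(u)$.

For the upper bound, let first $u\in C^1(\overline\Omega;I)$. Let $A$ be a finite union of small disjoint open cubes that fills most of $\Omega$. In each cube we take a recovery sequence for $u$, with $t$ frozen at one of the values of $u$ there, and truncate it to the range of $u$ on that cube. We apply Lemma~\ref{lem:glue} and refine the cubes to get $\E''(u,\Omega)\le\int_\Omega\psi_{\rm hom}(u,\nabla u)\,\de x$. Since $\E''(\cdot,\Omega)$ is lower semicontinuous, it is at most $\mathcal J_{\psi_{\rm hom}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
One implication is Corollary~\ref{cor:hom}. For the other, note that $\psi_{\rm hom}(t,\xi)=\min_ya(y,t)|\xi|=(2-|2t-1|)|\xi|$. Thus $\mathcal J_{\psi_{\rm hom}}(\mathbf 1_{(0,1)})=\frac32$. If the scaling condition fails, then $\varepsilon_k^{\alpha_k}\to\theta\in[0,1)$ along a subsequence. We show that, along this subsequence,
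\begin{equation}\label{eq:cheap}
\F''(\mathbf 1_{(0,1)})\le\tfrac32\theta+(1-\theta)<\tfrac32 .
\end{equation}

Fix a small $\delta>0$. Let $V$ be smooth and nondecreasing, equal to $\delta$ on $(-\infty,-1]$ and to $1-\delta$ on $[1,\infty)$, with $\int a(y,V)V'\,\de y\le\frac32$. It suffices to cross the levels below $\frac12$ near $y=0$ and the others near $y=\frac12$. Let $v_k\coloneqq V(\cdot/\varepsilon_k)$ and $f_k\coloneqq\nabla^{s_k}v_k\ge0$. Then
\[
\varepsilon_kf_k(\varepsilon_ky)=\varepsilon_k^{\alpha_k}\,\mathcal I^{\alpha_k}V'(y),\qquad\mathcal I^{\alpha_k}V'\to V'\text{ uniformly on }\R .
\]
By \eqref{eq:kappa}, the integral of $f_k$ over $(-2,2)$ tends to $1-2\delta$. Its integral over $(-\varepsilon_k,\varepsilon_k)$ tends to $(1-2\delta)\theta$.

We move the remaining mass to places where $a$ is small. Choose probability densities $\rho^\pm\in C_c^\infty(0,1)$ with $\int a(y,V(\pm1))\rho^\pm\,\de y\le1+3\delta$. Consider the cells $C_j\coloneqq\varepsilon_k(j,j+1)$, $j\ne-1,0$, that meet $\Omega$. Let $w_k$ be the Lipschitz function that vanishes outside these cells and satisfies
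\[
w_k'(x)=\frac1{\varepsilon_k}\rho^\pm\Big(\frac x{\varepsilon_k}-j\Big)\int_{C_j}f_k-f_k(x)\quad\text{in }C_j,
\]
where $\pm$ is the sign of $j$. Since $V'=0$ for $|y|\ge1$, the function $w_k(\varepsilon_k\,\cdot)$ has $W^{1,\infty}$ norm $o(\varepsilon_k^{\alpha_k})$. By scaling, $|\nabla|^{\alpha_k}w_k\to0$ uniformly. So $u_k\coloneqq v_k+|\nabla|^{\alpha_k}w_k$ takes values in $I$ for large $k$, converges in $L^1(\Omega)$ to $\delta+(1-2\delta)\mathbf 1_{(0,1)}$, and satisfies $\nabla^{s_k}u_k=f_k+w_k'$. It follows that
\[
\limsup_k\F_k(u_k)\le\tfrac32\theta+(1+3\delta)(1-\theta).
\]
Letting $\delta\to0$ gives \eqref{eq:cheap}.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Let $w\coloneqq\mathcal I^\alpha u$. By \eqref{eq:translate}, $\|\delta_z\delta_hw\|_1\le2\min\{|z|,|h|\}\|\nabla^su\|_1$ and
\[
\|\delta_hu\|_1\le c_\alpha\int_{\R^n}\frac{\|\delta_z\delta_hw\|_1}{|z|^{n+\alpha}}\,\de z\le2c_\alpha\omega_n\Big(\frac1s+\frac1\alpha\Big)|h|^s\|\nabla^su\|_1 .
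\]
The second estimate follows by using this bound for $r<|h|<1$, and $\|\delta_hu\|_1\le2\|u\|_1$ for $|h|>1$.

(b) Inserting $\delta_h(\eta\Psi)=\eta\,\delta_h\Psi+\Psi(\cdot+h)\delta_h\eta$ in the duality formula, we find
\[
f(x)=\mu_s\int_{\R^n}v(x+h)\,\delta_h\eta(x)K_s(h)\,\de h .
\]
Both bounds follow, since $\mu_s\le C\alpha$, $\|\delta_h\eta\|_1\le C\min\{|h|,1\}$, and $\delta_h\eta=0$ on $S$ for small $|h|$.

(c) We omit the index $k$ and write
\[
|\nabla|^\alpha w=\frac{c_\alpha\omega_n}\alpha w-c_\alpha\int_{|h|>1}\frac{w(\cdot+h)}{|h|^{n+\alpha}}\,\de h-c_\alpha\int_{|h|<1}\frac{\delta_hw}{|h|^{n+\alpha}}\,\de h .
\]
The first coefficient tends to $1$. The other two terms are bounded by $C\alpha$ and $C\alpha L^\alpha(1+\log L)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Suprema preserve separate convexity, $\lambda|\xi|$ is a competitor, and the set of competitors is invariant under $g\mapsto r^{-1}g(\cdot,r\,\cdot)$ for $r>0$. This gives (i) and (ii). The last assertion follows from the same inequality for $\psi$.

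Fix $x$ and let $g\coloneqq\psi^\env(x,\cdot,\cdot)$. By convexity, $g(\cdot,\xi)$ is $\delta^{-1}\Lambda|\xi|$-Lipschitz on $[\delta,1-\delta]$, and $g(t,\xi)\le g(0,\xi)+\Lambda t|\xi|$. For every $\delta\in(0,1)$, the function $(1-\sigma(\delta)/\lambda-t/\delta)_+\,g(0,\xi)$ is separately convex and lies below $\psi(x,\cdot,\cdot)$, hence below $g$. The same argument applies at $t=1$. So the functions $g(\cdot,\xi)$ with $|\xi|=1$ are equicontinuous at every point of $I$, with bounds depending only on $\lambda,\Lambda,\sigma$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $v_k\to u$ in $L^1(A)$, and let $W\coloneqq U\setminus\overline{A'}$. Choose $w_k\in W^{1,1}(W;I)$ converging strictly to $u$ in $BV(W)$. Fix $m$ cut-off functions $\zeta_l$ between $A'$ and $A$ with disjoint transition layers. For each $k$, one of the layers carries at most a fraction $1/m$ of $\int_A|\nabla v_k|$. With this $l$,
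\[
\E_k\big(\zeta_lv_k+(1-\zeta_l)w_k,U\big)\le\Big(1+\frac\Lambda{\lambda m}\Big)\E_k(v_k,A)+\Lambda\int_W|\nabla w_k|\,\de x+C_m\|v_k-w_k\|_{L^1(A\cap W)} .
\]
We let $k\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Define $\tilde H$ by $\tilde H(x,2\delta+(1-4\delta)t)=H(x,t)$. Let $\hat H$ be its convolution in $t$ with a mollifier of radius $\delta$. The function $Z(x,t)\coloneqq\hat H(x,t)-\delta t$ is smooth, with $\partial_tZ\le-\delta$, $Z(x,\delta)=1-\delta^2$, and $Z(x,1-\delta)<0$. For $\theta\in[\delta,1-2\delta]$, the equation $Z(x,v_\theta(x))=\theta$ therefore defines a smooth function $v_\theta$ with values in $(\delta,1-\delta)$. Its value at $x$ depends only on $H(x,\cdot)$, and $\nabla v_\theta=\nabla_x\hat H/|\partial_tZ|$. This gives the gradient bound.

By the change of variable $t=v_\theta(x)$, Jensen's inequality, and Lemma~\ref{lem:env},
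\[
\int_\delta^{1-2\delta}\psi_k^\env(x,v_\theta,\nabla v_\theta)\,\de\theta\le\int_0^1\psi_k^\env(x,t,\nabla_x\hat H)\,\de t\le\Big(1+\frac{\tilde\sigma(3\delta)}\lambda\Big)\int_0^1\psi_k^\env(x,t,\nabla_xH)\,\de t .
\]
After integrating over $A$, we can choose $\theta$ such that $v\coloneqq v_\theta$ satisfies the energy bound.

Finally, $\hat H(x,v(x))\in[\delta,1-\delta]$. By monotonicity, $H(x,t)\ge\delta$ for $t\le v(x)-3\delta$, and $H(x,t)\le1-\delta$ for $t\ge v(x)+3\delta$. Hence $\int_0^1|H(x,t)-\mathbf 1_{\{t<c\}}|\,\de t\ge\delta(|v(x)-c|-3\delta)$.
\end{proof}

\end{document}
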